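\documentclass[11pt,a4paper]{article}

\usepackage{hyperref}
\usepackage{cite}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\begin{center}
\textbf{{\LARGE Poisson level statistics of the Gaudin magnet\\[4pt] by separation of variables}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{30pt}

\begin{itemize}
\item[ ] \textbf{Abstract.}\thinspace\ We prove the many-body Berry--Tabor conjecture for generic Hamiltonians of the spin $1/2$ Gaudin magnet, at any fixed nonzero field, with separated inhomogeneities and in a single magnetization sector near half filling. A Hamiltonian of this family, for example the reduced BCS Hamiltonian on $N$ sites, is perturbed by a random combination of its $N$ two-body conserved charges, with an amplitude which can be as small as $\exp(-N^{1/5})$. We show that its unfolded levels converge to a Poisson process, and that the spacing distribution of one sample converges in probability to the exponential law. The starting point is the Separation of Variables (SoV) construction of Maillet and Niccoli, in which the charges generate a basis from one covector. It shows that the joint spectrum is simple for all real distinct inhomogeneities. By interpolating between solutions of the quantum spectral curve we turn this into a lower bound on the distance between joint eigenvalues. The Poisson law follows from this bound and from a criterion for Gaussian families which involves only pairs of levels.
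\end{itemize}

\newpage
\tableofcontents
\newpage

\section{Introduction}

In this paper we determine the local statistics of the energy levels of an interacting quantum integrable system with many particles. Berry and Tabor \cite{BerT77} conjectured that the levels of a generic integrable Hamiltonian, seen on the scale of their mean spacing, form a Poisson process. We prove the many-body form of this conjecture for the spin $1/2$ Gaudin magnet \cite{Gau76}, that is, for the commuting family
\begin{equation}
H(\omega)=B\sum_{a=1}^{N}\omega_a\sigma_a^z+\frac12\sum_{a<b}\frac{\omega_a-\omega_b}{\xi_a-\xi_b}\,\vec\sigma_a\cdot\vec\sigma_b ,\qquad \omega\in\R^N. \label{Ham}
\end{equation}
The choice $\omega_a=\xi_a$ gives the reduced BCS Hamiltonian solved by Richardson \cite{Ric63,CamRS97}, up to a factor and to a function of the magnetization. The choice $\omega=(1,0,\dots,0)$ gives the central spin model. We allow any fixed $B\neq0$ and any real inhomogeneities $\xi_a$ of polynomial size at mutual distance at least one. We work in one sector of the magnetization, close to zero. To any vector $\bar\omega$ of polynomial size we add independent Gaussian variables, whose amplitude may be as small as $\exp(-N^{1/5})$. The resulting levels have Poisson statistics as $N\to\infty$, both in the ensemble and for a typical single Hamiltonian (Theorem \ref{Main}). In particular, the ratios of consecutive gaps follow the Poisson prediction for all but a vanishing fraction of the vectors $\omega$ in any cube of side $\exp(-N^{1/6})$ (Corollary \ref{Cubes}).

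For systems with a fixed number of degrees of freedom, the conjecture has been studied through the correlation functions of flat tori \cite{Sar97,Van00,EskMM05} and through lattice point problems with a random boundary \cite{Sin91,Maj92}; see the survey \cite{Mar01}. For integrable many-body systems the evidence is numerical and goes back at least to \cite{PoiZBMM93}. Rela\~no, Dukelsky, G\'omez and Retamosa \cite{RelDGR04} tested random pairing Hamiltonians of Gaudin type. They found Poisson statistics, and they observed that a small integrable perturbation restores it in exceptional cases. Scaramazza, Shastry and Yuzbashyan \cite{ScaSY16} reached similar conclusions for ensembles of integrable matrices. The closest theorems are the proofs \cite{BorCMN09,BovK06} of the local random energy conjecture of Bauke and Mertens \cite{BauM04}. They concern classical spins, and in particular (\ref{Ham}) with the exchange term deleted, where the states are the vertices of a cube. We know of no earlier proof for an interacting model solved by the Bethe ansatz.

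Separation of variables for the Gaudin model is due to Sklyanin \cite{Skl89}. We use the later form of the method introduced by Maillet and Niccoli \cite{MaiN18,MaiN19}. They generate a basis by acting on one covector with the transfer matrices evaluated at the inhomogeneities. The coordinates of an eigenvector are then products of its eigenvalues, so the spectrum is simple. The fusion relations close this action and give a polynomial system. A count shows that all its solutions are eigenvalues, and linear conditions at the inhomogeneities produce the $Q$-functions. We follow this scheme in the quasi-classical limit, where those transfer matrices become the Gaudin charges. The resulting description of the spectrum is known, see \cite{BabT07,FarESG11,DimF18} for the quadratic system and \cite{MukTV08,MukTV09} for simplicity and the Wronskian equation. We derive it again because the proof is short and because we need it for all real distinct inhomogeneities.

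The levels of (\ref{Ham}) are the scalar products $\omega\cdot x$, where $x$ runs over the joint spectrum of the charges. Their mean spacing is exponentially small, so simplicity of the joint spectrum does not suffice. If the points $x$ came in exponentially close pairs, the levels would cluster for every $\omega$ in a bounded set. The main step is to exclude this at arbitrary coupling. We join the $Q$-functions of two eigenstates by a segment. If they were close, their Wronskian would keep real simple zeros along the segment, and these zeros could be taken as the inhomogeneities of a new chain. We would obtain a loop of chains which carries one eigenstate to the other, and the SoV basis forbids this. The absence of monodromy over real parameters is familiar from the work of Eremenko and Gabrielov \cite{EreG02} and of Mukhin, Tarasov and Varchenko \cite{MukTV09}; here it is made quantitative. The second step is probabilistic. It uses the classical fact that independent displacements produce Poisson processes, see \cite{Lig78}, to avoid any estimate on more than two levels.

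Some genericity is necessary, since $H(1,\dots,1)$ is constant on each sector. Our result makes no claim about one prescribed vector $\omega$, such as the unperturbed BCS Hamiltonian. It also does not cover an extensive magnetization or the homogeneous Heisenberg chain.

The plan is the following. Section 2 introduces the charges and the SoV covector basis. In section 3 we characterize the joint spectrum, first by a quadratic system and then by the quantum spectral curve, and we prove an inequality between the $Q$-functions of distinct eigenstates. Section 4 estimates norms, overlaps and distances in the joint spectrum of a long chain. The results on level statistics are in section 5. Appendix A contains the proof of the distance estimate and appendix B that of the Poisson criterion.

\section{Conserved charges for the spin 1/2 Gaudin magnet}

Let $\mathcal H=(\mathbb C^2)^{\otimes N}$, and let the inhomogeneities belong to the convex set
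\begin{equation}
\mathcal Z=\{\xi\in\R^N:\ \xi_1<\xi_2<\dots<\xi_N\}.
\end{equation}
We write $\xi_{ab}=\xi_a-\xi_b$ and $\Pi_{ab}=\frac12\vec\sigma_a\cdot\vec\sigma_b=P_{ab}-\frac12$, where $P_{ab}$ exchanges two sites. The Gaudin charges are
\begin{equation}
H_a=B\sigma_a^z+\sum_{b\neq a}\frac{\Pi_{ab}}{\xi_{ab}},\qquad a\in\{1,\dots,N\},
\end{equation}
so that $H(\omega)=\sum_a\omega_aH_a$. Reversing all spins changes the sign of $B$ and of the magnetization, and we assume from now on that $B>0$.

\subsection{Fundamental properties of the conserved charges}

The operators $H_a$ are Hermitian and commute with each other \cite{Gau76}. The next relations \cite{DimF18} take the place of the fusion identities.

\begin{proposition}
One has $\sum_aH_a=B\sum_a\sigma_a^z$, and for every $a$
\begin{equation}
H_a^2=B^2+\frac34\sum_{b\neq a}\frac1{\xi_{ab}^2}+\sum_{b\neq a}\frac{H_b}{\xi_{ab}} . \label{Closure}
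\end{equation}
\end{proposition}

\begin{proof}
The first identity follows from $\xi_{ab}=-\xi_{ba}$. For distinct sites the Pauli algebra gives
\[
\{\sigma_a^z,\Pi_{ab}\}=\sigma_b^z,\qquad \Pi_{ab}^2=\tfrac34-\Pi_{ab},\qquad \{\Pi_{ab},\Pi_{ac}\}=\Pi_{bc}.
\]
Hence, with $b,c\neq a$,
\[
H_a^2=B^2+\sum_b\frac{B\sigma_b^z}{\xi_{ab}}+\sum_b\frac{\frac34-\Pi_{ab}}{\xi_{ab}^2}+\sum_{b<c}\frac{\Pi_{bc}}{\xi_{ab}\xi_{ac}} .
\]
This equals the right side of (\ref{Closure}), because
\begin{equation}
\frac1{\xi_{bc}}\Big(\frac1{\xi_{ab}}-\frac1{\xi_{ac}}\Big)=\frac1{\xi_{ab}\xi_{ac}} . \label{Three}
\end{equation}
\end{proof}

\subsection{SoV covector basis generated by the action of the charges}

The construction of \cite{MaiN18,MaiN19} gives a basis for generic parameters. In the present model it is triangular, and no value of $\xi$ has to be excluded.

\begin{theorem}\label{Basis}
Let $\langle S|=\bigotimes_{a=1}^N(1,1)_a$. For every $\xi\in\mathcal Z$ the covectors
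\begin{equation}
\langle h_1,\dots,h_N|=\langle S|\prod_{a=1}^NH_a^{h_a},\qquad h\in\{0,1\}^N,
\end{equation}
form a basis of $\mathcal H^*$.
\end{theorem}

\begin{proof}
The covectors $\langle S|\prod_a(\sigma_a^z)^{h_a}=\bigotimes_a(1,(-1)^{h_a})$ form a basis. Let $\mathcal F_k$ be the span of those with $|h|=\sum_ah_a\le k$, and let $\mathcal F_{-1}=0$. Each $P_{ab}$ preserves $\mathcal F_k$, and each $\sigma_a^z$ maps $\mathcal F_k$ into $\mathcal F_{k+1}$. Induction on $|h|$ gives
\[
\langle h_1,\dots,h_N|\ \in\ B^{|h|}\,\langle S|\prod_a(\sigma_a^z)^{h_a}+\mathcal F_{|h|-1}.
\]
The change of basis is therefore triangular with nonzero diagonal.
\end{proof}

\section{Joint spectrum in the SoV approach}

\subsection{Discrete spectrum characterization by SoV}

Let $\Sigma(\xi)\subset\R^N$ be the set of joint eigenvalues $x=(x_1,\dots,x_N)$ of $H_1,\dots,H_N$.

\begin{theorem}\label{Discrete}
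For every $\xi\in\mathcal Z$ the set $\Sigma(\xi)$ has exactly $2^N$ points. It is the set of all complex solutions of
\begin{equation}
x_a^2=B^2+\frac34\sum_{b\neq a}\frac1{\xi_{ab}^2}+\sum_{b\neq a}\frac{x_b}{\xi_{ab}},\qquad a\in\{1,\dots,N\}. \label{System}
\end{equation}
\end{theorem}

\begin{proof}
A joint eigenvector $|x\rangle$ has coordinates $\langle h_1,\dots,h_N|x\rangle=\langle S|x\rangle\prod_ax_a^{h_a}$. By Theorem \ref{Basis} every joint eigenspace has dimension one. The charges are Hermitian, so there are $2^N$ joint eigenvalues, and they solve (\ref{System}) by (\ref{Closure}). Modulo (\ref{System}), every polynomial reduces to a combination of the $2^N$ square-free monomials. Hence the system has at most $2^N$ solutions.
\end{proof}

The eigenvector $|x\rangle$ has magnetization $\sum_a\sigma_a^z=\mu$, where $B\mu=\sum_ax_a$. We denote by $\Sigma_\mu(\xi)$ the part of the joint spectrum in this sector.

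\begin{corollary}\label{Loop}
Let $\xi(t)$, $0\le t\le1$, be a continuous loop in $\mathcal Z$, and let $x(t)$ be a continuous solution of (\ref{System}) along it. Then $x(0)=x(1)$.
\end{corollary}

\begin{proof}
The $2^N$ joint eigenvalues depend continuously on $\xi$ and never meet. They form a covering of $\mathcal Z$, which is trivial because $\mathcal Z$ is convex. By Theorem \ref{Discrete} the path $x(t)$ lies in this covering.
\end{proof}

\subsection{Spectrum characterization by quantum spectral curve}

We put $W(f,g)=fg'-f'g$ and
\begin{equation}
\Phi(\lambda)=\prod_{a=1}^N(\lambda-\xi_a),\qquad U_x(\lambda)=B^2+\sum_{a=1}^N\Big(\frac{3/4}{(\lambda-\xi_a)^2}+\frac{x_a}{\lambda-\xi_a}\Big).
\end{equation}
To two polynomials $Q_\pm$ we associate the functions
\begin{equation}
f_\pm(\lambda)=e^{\pm B\lambda}Q_\pm(\lambda),\qquad \psi_\pm=f_\pm/\sqrt\Phi .
\end{equation}

\begin{theorem}\label{Curve}
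i) For $x\in\Sigma_\mu(\xi)$ there are real monic polynomials $Q_\pm$ of degrees $(N\pm\mu)/2$ such that
\begin{equation}
\psi_\pm''=U_x\psi_\pm,\qquad W(f_-,f_+)=2B\,\Phi . \label{QSC}
\end{equation}
ii) Conversely, let $\xi\in\mathcal Z$ and let $Q_\pm$ be monic polynomials with $W(f_-,f_+)=2B\Phi$. Then $\psi_\pm''=U_x\psi_\pm$ for a unique $x\in\Sigma(\xi)$, which depends continuously on $Q_\pm$.
\end{theorem}

\begin{proof}
Fix $a$ and put $s=\lambda-\xi_a$. If $U=\frac34s^{-2}+x_as^{-1}+U_0+O(s)$ and $\psi=s^{-1/2}(p_0+p_1s+\cdots)$, then
\begin{equation}
\psi''-U\psi=-s^{-1/2}\Big[\frac{p_1+x_ap_0}{s}+(x_ap_1+U_0p_0)+O(s)\Big]. \label{Local}
\end{equation}
For $U=U_x$, the equation number $a$ of (\ref{System}) says exactly that $U_0=x_a^2$.

i) For $\psi=e^{\pm B\lambda}Q/\sqrt\Phi$, the conditions $p_1=-x_ap_0$ at the $N$ points $\xi_a$ are real linear conditions on $Q$. They have a real monic solution $Q_\pm$ of degree at most $N$. By (\ref{Local}), the rational function $e^{\mp B\lambda}\sqrt\Phi\,(\psi_\pm''-U_x\psi_\pm)$ is a polynomial which vanishes at every $\xi_a$. At infinity it equals
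\[
Q_\pm(\lambda)\Big[\frac{\pm B(2\deg Q_\pm-N)-B\mu}{\lambda}+O(\lambda^{-2})\Big].
\]
Its degree is thus less than $N$. So it is zero, and $\deg Q_\pm=(N\pm\mu)/2$. The Wronskian $W(\psi_-,\psi_+)=W(f_-,f_+)/\Phi$ is constant, and its limit at infinity is $2B$.

ii) The Wronskian of $\psi_-,\psi_+$ is a nonzero constant. These functions therefore solve one equation $\psi''=U\psi$, with $U$ regular away from the $\xi_a$. The function $U=\psi_+''/\psi_+$ is rational and tends to $B^2$ at infinity. The zero $\xi_a$ of $W(f_-,f_+)$ is simple, so one of $f_\pm$ does not vanish there. The corresponding $\psi$ has $p_0\neq0$, which shows that $U=\frac34s^{-2}+O(s^{-1})$. Hence $U=U_x$, where $x_a$ is the residue of $U$ at $\xi_a$; these residues depend continuously on $Q_\pm$. Now (\ref{Local}) gives $p_1=-x_ap_0$ and $U_0=x_a^2$. Thus $x$ solves (\ref{System}), and Theorem \ref{Discrete} applies.
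\end{proof}

\subsection{An inequality between the $Q$-functions of distinct eigenstates}

\begin{theorem}\label{Inequality}
Assume that $\xi_{a+1}-\xi_a\ge1$ for all $a$. Let $x\neq y$ belong to $\Sigma_\mu(\xi)$, and let $\psi_\pm$ and $\tilde\psi_\pm$ be the functions given for them by Theorem \ref{Curve}. Then at one at least of the $2N$ points $\xi_a\pm\frac14$,
\begin{equation}
\big|W(\tilde\psi_--\psi_-,\ \tilde\psi_+-\psi_+)\big|\ \ge\ 8B .
\end{equation}
\end{theorem}

\begin{proof}
For $0\le t\le1$, the polynomials $Q_\pm^t=(1-t)Q_\pm+t\tilde Q_\pm$ are real and monic, of degrees $(N\pm\mu)/2$. The Wronskian $W_t=W(f_-^t,f_+^t)$ is then a real polynomial in $\lambda$ of degree $N$, with leading coefficient $2B$. It is quadratic in $t$, and it equals $2B\Phi$ at $t=0$ and $t=1$. Therefore
\begin{equation}
W_t=\Phi\cdot\Big[2B-t(1-t)\,W(\tilde\psi_--\psi_-,\ \tilde\psi_+-\psi_+)\Big].
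\end{equation}
Suppose that the statement fails. Then the bracket is positive at all the points $\xi_a\pm\frac14$, for every $t$. So $W_t$ changes sign on each of the $N$ disjoint intervals $(\xi_a-\frac14,\xi_a+\frac14)$. Its zeros $\xi_a(t)$ are real and simple, and they describe a loop in $\mathcal Z$. Part ii) of Theorem \ref{Curve} gives a continuous path $x(t)\in\Sigma(\xi(t))$ from $x$ to $y$. This contradicts Corollary \ref{Loop}.
\end{proof}

\section{Geometry of the joint spectrum for long chains}

From now on we fix $B>0$ and $\kappa\ge1$, and we assume that
\begin{equation}
\xi_{a+1}-\xi_a\ge1\quad(1\le a<N),\qquad \xi_N-\xi_1\le N^\kappa . \label{Inhom}
\end{equation}
The positive constants $c,C$ depend only on $B$ and $\kappa$ and may change from line to line. The number $N$ is large enough in terms of $B$ and $\kappa$. We write $\Sigma=\Sigma(\xi)$, and $|x|$ is the Euclidean norm.

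We use the following hypercontractive inequality \cite{MonO10,Mon12}. Call an operator on qubits $k$-local if it is a sum of terms each acting on at most $k$ sites. Let $\tau$ be the normalized trace and $\|M\|_p=\tau(|M|^p)^{1/p}$. If $M$ is Hermitian and $k$-local, then $\|M\|_p\le(p-1)^{k/2}\|M\|_2$ for $p\ge2$. Markov's inequality with $p=(t/e)^{2/k}$ then shows that the eigenvalues of modulus larger than $t\|M\|_2$ make up a fraction at most
\begin{equation}
\exp\big(2-(t/e)^{2/k}\big) \label{Tail}
\end{equation}
of all the eigenvalues. For $p<2$ this bound is trivial.

\subsection{Norms and overlaps of the joint eigenvalues}

\begin{proposition}\label{Norms}
Every $x\in\Sigma$ satisfies $|x_a|\le C\log N$ and $c\sqrt N\le|x|\le C\sqrt N$. For every $\eta>0$,
\begin{equation}
\#\{(x,y)\in\Sigma^2:\ |x\cdot y|>\eta N\}\ \le\ 4^N\exp\big(2-c\,\eta^{1/2}N^{1/4}\big). \label{Overlap}
\end{equation}
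\end{proposition}

\begin{proof}
First, $|x_a|\le\|H_a\|\le B+\frac32\sum_{b\ne a}|\xi_{ab}|^{-1}\le C\log N$.

Put $\gamma_a=\sum_{b\neq a}1/\xi_{ab}$. In $|\gamma|^2$ the terms with three distinct indices cancel by (\ref{Three}). Thus $|\gamma|^2=\sum_{a\neq b}\xi_{ab}^{-2}\le\pi^2N/3$. Summing (\ref{System}) over $a$ gives $|x|^2=NB^2+\frac34|\gamma|^2-\gamma\cdot x$, that is,
\[
|x+\gamma/2|^2=NB^2+|\gamma|^2 .
\]
So $|x|$ lies between $\frac12$ and $\frac32$ times $(NB^2+|\gamma|^2)^{1/2}$.

The numbers $x\cdot y$ are the eigenvalues of $M=\sum_aH_a\otimes H_a$, a $4$-local Hermitian operator on $2N$ qubits. We have $\tau(H_a^2)\le C$ and $\tau(H_aH_b)=-\frac34\xi_{ab}^{-2}$ for $a\neq b$. Hence $\|M\|_2^2=\sum_{a,b}\tau(H_aH_b)^2\le CN$, and (\ref{Tail}) gives (\ref{Overlap}).
\end{proof}

\subsection{Distances between the joint eigenvalues}

For $\zeta\ge1$, we say that $x\in\Sigma$ is \emph{$\zeta$-regular} if
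\begin{equation}
|U_x(\lambda)-B^2|\le B^2/4\qquad\text{on the whole line }\ \mathrm{Im}\,\lambda=\zeta .
\end{equation}

\begin{proposition}\label{Regular}
Let $(\log N)^3\le\zeta\le N$. At most $2^NN^Ce^{-c\sqrt\zeta}$ points of $\Sigma$ fail to be $\zeta$-regular.
\end{proposition}

\begin{proof}
On the line, (\ref{Inhom}) gives $\sum_a|\lambda-\xi_a|^{-2}\le C/\zeta$. The double poles of $U_x$ thus contribute at most $B^2/8$, and it suffices to bound $G_x(\lambda)=\sum_ax_a/(\lambda-\xi_a)$ by $B^2/8$. The numbers $G_x(\lambda)$ are the eigenvalues of
\[
\sum_a\frac{H_a}{\lambda-\xi_a}=B\sum_a\frac{\sigma_a^z}{\lambda-\xi_a}+\sum_{a<b}\frac{\Pi_{ab}}{(\lambda-\xi_a)(\lambda-\xi_b)} .
\]
The terms on the right are orthogonal for $\tau$, so this operator has $\|\cdot\|_2^2\le C/\zeta$. Apply (\ref{Tail}) with $k=2$ to its Hermitian and anti-Hermitian parts. For fixed $\lambda$, we find that $|G_x(\lambda)|>B^2/16$ for a fraction at most $Ce^{-c\sqrt\zeta}$ of the points $x$.

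Take the union of these exceptional sets over the points of the line whose real part is an integer within distance $N^2$ of $[\xi_1,\xi_N]$. There are at most $N^C$ such points. Between two of them we use $|G_x'|\le C(\log N)/\zeta$. Beyond the extreme ones we use $|G_x|\le C(\log N)/N$. Both bounds tend to zero.
\end{proof}

\begin{theorem}\label{Distance}
Let $1\le\zeta\le N$, and let $x\in\Sigma_\mu$ be $\zeta$-regular. Then every other point $y\in\Sigma_\mu$ satisfies
\begin{equation}
|x-y|\ \ge\ \exp(-C\zeta\log N).
\end{equation}
\end{theorem}

The proof is in appendix A. On the line $\mathrm{Im}\,\lambda=\zeta$ the solutions $\psi_\pm$ depend stably on $x$. Carrying them down to the real axis costs a factor $\exp(C\zeta\log N)$, and there Theorem \ref{Inequality} applies.

\section{Level statistics of the Gaudin Hamiltonians}

\subsection{Poisson law for the levels of one sector}

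Consider $D$ Gaussian random variables $E_x$, $x\in\Omega$, which are almost surely distinct. Write them in increasing order as $E_{(1)}<\dots<E_{(D)}$. We unfold them by their mean counting function $F(E)=\sum_x\Pb(E_x\le E)$, and we set
\begin{equation}
s_j=F(E_{(j+1)})-F(E_{(j)}),\qquad \Delta_j=E_{(j+1)}-E_{(j)},\qquad r_j=\frac{\min(\Delta_j,\Delta_{j+1})}{\max(\Delta_j,\Delta_{j+1})}.
\end{equation}
The ratios $r_j$, introduced in \cite{OgaH07}, require no unfolding. We say that a sequence of such families has \emph{Poisson statistics} if the following three properties hold.

\begin{itemize}
\item[(P1)] Let $t$ be uniform on $[0,D]$ and independent of the levels. The point process $\Xi=\sum_x\delta_{F(E_x)-t}$ converges in distribution to the Poisson process of intensity one.
\item[(P2)] For every $k$, the empirical distribution of the vectors $(s_j,\dots,s_{j+k-1})$ converges weakly, in probability, to the law of $k$ independent exponential variables of mean one. In particular $D^{-1}\#\{j:s_j>s\}\to e^{-s}$ in probability.
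\item[(P3)] In probability,
\begin{equation}
\sup_{0\le r\le1}\Big|\frac1D\#\{j:r_j\le r\}-\frac{2r}{1+r}\Big|\ \longrightarrow\ 0. \label{Ratio}
\end{equation}
\end{itemize}

Properties (P2) and (P3) describe the spectrum of one sample.

\begin{theorem}\label{Main}
Fix $B\neq0$ and $\kappa\ge1$. For each $N$ choose inhomogeneities satisfying (\ref{Inhom}), an integer $\mu\equiv N \pmod 2$, a vector $\bar\omega\in\R^N$ and a number $\varepsilon$, with
\begin{equation}
|\mu|\le N^{11/20},\qquad |\bar\omega|\le N^\kappa,\qquad \varepsilon\ge\exp(-N^{1/5}).
\end{equation}
Let $g$ be a standard Gaussian vector in $\R^N$. Then the eigenvalues of $H(\bar\omega+\varepsilon g)$ in the sector $\sum_a\sigma_a^z=\mu$ have Poisson statistics as $N\to\infty$.
\end{theorem}

The sectors allowed here contain all but a vanishing fraction of the states. The BCS Hamiltonian with equally spaced levels corresponds to $\xi_a=\bar\omega_a=a$, with a pairing strength inversely proportional to $B$. We deduce the theorem from the following criterion, proved in appendix B.

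\begin{proposition}\label{Criterion}
For each $N$ let $\Omega$ be a set with $D$ elements. Let $E_x=m_x+v_x\cdot g$ for $x\in\Omega$, where $m_x\in\R$ and the $v_x\in\R^N$ are distinct. Put $\Lambda=1+\max_x|m_x|$, and assume the following as $N\to\infty$.
\begin{itemize}
\item[a)] $c_0\le|v_x|\le C_0$, with fixed positive constants $c_0,C_0$.
\item[b)] $N\Lambda^2/D\to0$.
\item[c)] There are subsets $\Omega'\subset\Omega$ with $|\Omega'|/D\to1$ and numbers $\eta\to0$ such that
\begin{equation}
\frac{\Lambda^2}{D^2}\sum_{(x,y)\in\mathcal B}\frac1{|v_x-v_y|}\longrightarrow0, \label{Pairs}
\end{equation}
where $\mathcal B$ is the set of pairs of distinct $x,y\in\Omega'$ with $|v_x\cdot v_y|>\eta$.
\end{itemize}
Then the $E_x$ have Poisson statistics.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Main}]
By Theorem \ref{Discrete} the levels are the numbers $(\bar\omega+\varepsilon g)\cdot x$ with $x\in\Omega=\Sigma_\mu$. Properties (P1)--(P3) are invariant under a change of the energy unit. We may therefore take
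\[
v_x=\frac{x}{\sqrt N},\qquad m_x=\frac{\bar\omega\cdot x}{\varepsilon\sqrt N}.
\]
Proposition \ref{Norms} gives a), as well as $\Lambda\le CN^\kappa\exp(N^{1/5})$. The entropy bound for binomial coefficients gives
\begin{equation}
D=\binom{N}{(N+\mu)/2}\ \ge\ \frac{2^Ne^{-\mu^2/N}}{N+1}\ \ge\ \frac{2^N\exp(-N^{1/10})}{N+1}, \label{Dim}
\end{equation}
and b) follows.

Take $\zeta=N^{2/9}$ and $\eta=1/\log N$, and let $\Omega'$ be the set of $\zeta$-regular points of $\Sigma_\mu$. Since $\sqrt\zeta=N^{1/9}$, Proposition \ref{Regular} and (\ref{Dim}) give $|\Omega'|/D\to1$. We bound the number of terms in (\ref{Pairs}) by (\ref{Overlap}), and each term by Theorem \ref{Distance}. The expression (\ref{Pairs}) is then at most
\[
N^C\exp\Big(2N^{1/5}+2N^{1/10}+CN^{2/9}\log N-c\,\frac{N^{1/4}}{\sqrt{\log N}}\Big),
\]
which tends to zero. This is c).
\end{proof}

\subsection{Level statistics for most values of the coefficients}

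The quantity in (\ref{Ratio}) is a function of the Hamiltonian alone. This allows a statement which does not mention the Gaussian law.

\begin{corollary}\label{Cubes}
Let $B$, $\kappa$, $\xi$ and $\mu$ be as in Theorem \ref{Main}, and fix $\delta>0$. For each $N$ let $\mathcal K\subset\{|\omega|\le N^\kappa\}$ be a cube with edges parallel to the axes, of side at least $\exp(-N^{1/6})$. Outside a subset of $\mathcal K$ of relative volume tending to zero, the spectrum of $H(\omega)$ in the sector $\mu$ is simple and the supremum in (\ref{Ratio}) is at most $\delta$.
\end{corollary}

\begin{proof}
Let $\mathcal N\subset\R^N$ be the set where the conclusion fails, and put $\varepsilon=\exp(-N^{1/5})$. Theorem \ref{Main} holds for every admissible sequence of vectors $\bar\omega$. Hence $\Pb(\bar\omega+\varepsilon g\in\mathcal N)\to0$ uniformly for $\bar\omega\in\mathcal K$. Now take $\bar\omega$ uniform in $\mathcal K$ and independent of $g$. The laws of $\bar\omega$ and $\bar\omega+\varepsilon g$ differ in total variation by at most $N\varepsilon\exp(N^{1/6})$, which tends to zero. So $\Pb(\bar\omega\in\mathcal N)\to0$.
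\end{proof}

\appendix

\section{Appendix A}

This appendix contains the estimates on the quantum spectral curve which turn Theorem \ref{Inequality} into a bound on distances.

\begin{proof}[Proof of Theorem \ref{Distance}]
Put $\delta=|x-y|$. We may assume that $\delta\le N^{-\kappa-2}$, since otherwise there is nothing to prove. Let $\psi_\pm$ and $\tilde\psi_\pm$ correspond to $x$ and $y$, with one branch of $\sqrt\Phi$ in the upper half-plane. Put
\[
\chi_\pm=\tilde\psi_\pm-\psi_\pm,\qquad q=U_y-U_x=\sum_a\frac{y_a-x_a}{\lambda-\xi_a}.
\]

\emph{Step 1: the line $\mathrm{Im}\,\lambda=\zeta$.} We parametrize the line by $s=\mathrm{Re}\,\lambda$. The Cauchy--Schwarz inequality gives $\|q\|_\infty\le C\delta$ on it. The two points lie in the same sector, so $\sum_a(y_a-x_a)=0$ and
\[
q=\sum_a\frac{(y_a-x_a)(\xi_a-\xi_1)}{(\lambda-\xi_a)(\lambda-\xi_1)} .
\]
Since $\int|\lambda-\xi_a|^{-2}ds=\pi/\zeta$, we get $\|q\|_1\le\pi N^{\kappa+1/2}\delta$. By regularity of $x$, both $U_x$ and $U_y$ are within $B^2/2$ of $B^2$ on the line.

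The logarithmic derivatives $w_\pm=\psi_\pm'/\psi_\pm$ solve $w'+w^2=U_x$ and tend to $\pm B$ at both ends of the line. The function $n=w_+-B$ satisfies $n'=-2Bn-n^2+U_x-B^2$. Where $|n|=B/2$, this gives
\[
\frac{d|n|}{ds}\le-B^2+\frac{B^2}4+\frac{B^2}2<0 .
\]
Starting from $s=-\infty$, the function $n$ therefore never leaves the disc $|n|<B/2$. In particular $\psi_+$ has no zero on the line. The same argument applies to $w_-+B$ from $s=+\infty$, and to $\tilde w_\pm=\tilde\psi_\pm'/\tilde\psi_\pm$. Thus
\begin{equation}
|w_\pm\mp B|\le B/2,\qquad|\tilde w_\pm\mp B|\le B/2 . \label{Disc}
\end{equation}
By (\ref{QSC}) we have $\psi_+\psi_-(w_+-w_-)=2B$, whence
\begin{equation}
|\psi_+\psi_-|\le2\qquad\text{on the line.} \label{Product}
\end{equation}

The bounded functions $\nu_\pm=\tilde w_\pm-w_\pm$ solve
\[
\nu_\pm'+(w_\pm+\tilde w_\pm)\nu_\pm=q,\qquad \pm\mathrm{Re}\,(w_\pm+\tilde w_\pm)\ge B .
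\]
Integrating from $s=\mp\infty$, we obtain $\|\nu_\pm\|_\infty\le\|q\|_\infty/B$ and $\|\nu_\pm\|_1\le\|q\|_1/B\le1$. The polynomials $Q_\pm$ and $\tilde Q_\pm$ are monic of equal degree, so $\tilde\psi_\pm/\psi_\pm$ tends to $1$ at infinity. Hence $\tilde\psi_\pm/\psi_\pm=\exp\int_{-\infty}^s\nu_\pm$, and $|\chi_\pm|\le2\|\nu_\pm\|_1|\psi_\pm|$. Using also $\chi_\pm'=\tilde w_\pm\chi_\pm+\nu_\pm\psi_\pm$, we find
\begin{equation}
|\chi_\pm|+|\chi_\pm'|\le CN^{\kappa+1}\delta\,|\psi_\pm|\qquad\text{on the line.} \label{Top}
\end{equation}

\emph{Step 2: descent to the real axis.} Let $p$ be one of the points $\xi_a\pm\frac14$. The segment from $p+i\zeta$ to $p$ stays at distance at least $\frac14$ from all the inhomogeneities. On it,
\[
\sum_b|\lambda-\xi_b|^{-1}\le C\log N,\qquad\sum_b|\lambda-\xi_b|^{-2}\le C .
\]
With Proposition \ref{Norms} this gives $|q|\le C\delta$ and $|U_x|,|U_y|\le k^2$, where $k=C\log N\ge1$.

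Write $[f]=|f|+|f'|/k$. We have $\psi_\pm''=U_x\psi_\pm$ and $\chi_\pm''=U_y\chi_\pm+q\psi_\pm$. Along the segment, $[\psi_\pm]$ thus grows at a rate at most $k[\psi_\pm]$, and $[\chi_\pm]$ at a rate at most $k[\chi_\pm]+C\delta[\psi_\pm]$. Gronwall's inequality, (\ref{Disc}) and (\ref{Top}) give
\begin{align*}
[\chi_\pm](p)&\le e^{k\zeta}\Big([\chi_\pm](p+i\zeta)+C\delta\zeta\,[\psi_\pm](p+i\zeta)\Big)\\
&\le CN^{\kappa+1}e^{k\zeta}\,\delta\,|\psi_\pm(p+i\zeta)| .
\end{align*}
Multiplying the two estimates and using (\ref{Product}), we obtain
\[
|W(\chi_-,\chi_+)(p)|\le k\,[\chi_-](p)\,[\chi_+](p)\le Ck\,N^{2\kappa+2}e^{2k\zeta}\,\delta^2 .
\]
By Theorem \ref{Inequality} the left side is at least $8B$ for one choice of $p$. Therefore $\delta\ge\exp(-C\zeta\log N)$.
\end{proof}

\section{Appendix B}

In this appendix we prove the Poisson criterion. A change of $g$ of the size of a few level spacings does not affect its law. It nevertheless moves the levels of a given window independently of each other, because with high probability no two of them are correlated.

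We use Kallenberg's theorem \cite{Kal83} in the following form. Point processes $\Xi$ on $\R$ converge in distribution to the Poisson process of intensity one if $\Ex\,\Xi(A)\to|A|$ and $\Pb(\Xi(A)=0)\to e^{-|A|}$ for every finite union $A$ of bounded intervals.

\begin{proof}[Proof of Proposition \ref{Criterion}]
The points $F(E_x)$ have intensity exactly one on $(0,D)$, so $\Ex\,\Xi(A)\to|A|$. For (P1) it remains to compute the probability that $A$ is empty.

Let $p_x$ be the density of $E_x$ and let $\rho=D^{-1}\sum_xp_x$. Write $t=F(E)$. Then $E$ has density $\rho$ and is independent of $g$. Put
\[
\ell=\frac1{D\rho(E)},\qquad u_x=\frac{E_x-E}{\ell}.
\]
We fix three parameters $R,K,L\ge1$. Constants $C$ now depend only on $c_0$, $C_0$ and $A$. The symbol $o(1)$ refers to $N\to\infty$ at fixed $R,K,L$. We denote by $\alpha_R$ a bound which depends on $R$ but not on $K,L,N$, and tends to zero as $R\to\infty$. We denote by $\alpha_L$ a bound, independent of $N$, which tends to zero as $L\to\infty$ at fixed $R,K$. Finally $Z$ is a standard Gaussian variable.

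\emph{Step 1: reductions.} By a), all $p_x$ and $|p_x'|$ are bounded by $C$. Let $\mathcal E$ be the set where $\rho\ge1/(R^2\Lambda)$. Then
\[
\Pb(E\notin\mathcal E)\le\Pb(C_0|Z|>R)+\frac{2(\Lambda+R)}{R^2\Lambda}\le\alpha_R .
\]
From now on we restrict all probabilities and expectations to the event $E\in\mathcal E$. The estimates at given $E$ will be uniform on $\mathcal E$. We have $\ell\le\bar\ell:=R^2\Lambda/D$. By b),
\begin{equation}
\Big|\frac{\rho(E+\ell u)}{\rho(E)}-1\Big|\le\frac{C|u|}{D\rho(E)^2}\le\frac{CR^4\Lambda^2}{D}\,|u|=o(1)\,|u| . \label{Flat}
\end{equation}
So on bounded sets $F(E+\ell u)-F(E)=u+o(1)$, and the points $u_x$ have intensity $1+o(1)$ at given $E$. We may thus replace $\Xi$ by $\sum_x\delta_{u_x}$, at a cost $o(1)$ in the probability that $A$ is empty.

Define
\[
\mathcal X=\{x\in\Omega':|m_x-E|\le R\},\qquad\theta=\ell\sum_{x\in\mathcal X}p_x(E)\le1 .
\]
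Integrating against $\rho(E)\,dE$ gives
\begin{equation}
\Ex(1-\theta)\le\frac{|\Omega\setminus\Omega'|}{D}+\Pb(C_0|Z|>R)\le\alpha_R+o(1). \label{Theta}
\end{equation}
For $x\in\mathcal X$ we have $p_x(E)\ge c_R$, where $c_R>0$ depends only on $R,c_0,C_0$. Hence $\ell\,|\mathcal X|\le1/c_R$, and $p_x(E+\ell u)=(1+o(1))\,p_x(E)$ for bounded $u$. The points $u_x$ with $x\in\mathcal X$ therefore have intensity $\theta+o(1)$, and the other ones have intensity $1-\theta+o(1)$. By (\ref{Theta}) we may discard the latter at a cost $\alpha_R+o(1)$.

\emph{Step 2: displacement.} Let $g'$ be an independent copy of $g$. At given $E$, the laws of $g$ and $g+K\ell g'$ differ in total variation by $O(\sqrt NK^2\ell^2)=o(1)$. We may thus replace $u_x$ by
\[
u_x'=u_x+K\,v_x\cdot g' .
\]
Let $\mathcal C=\{x\in\mathcal X:|u_x|\le L\}$ and $a=\sup_{u\in A}|u|$. The variable $u_x$ has density at most $C\ell$ and is independent of $g'$. So the expected number of $x\in\mathcal X\setminus\mathcal C$ with $u_x'\in A$ is at most
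\[
C\ell\,|\mathcal X|\ \Pb(KC_0|Z|>L-a)\le\alpha_L .
\]
Up to this error, only the levels in $\mathcal C$ matter.

\emph{Step 3: correlated pairs.} Let $\beta$ be the number of pairs of $\mathcal B$ with both members in $\mathcal C$. Such a pair satisfies $|E_x-E_y|\le2L\bar\ell$ and $|E-E_x|\le L\bar\ell$. The difference $E_x-E_y$ is Gaussian with standard deviation $|v_x-v_y|$, and $E$ is independent of $g$ with density at most $C$. By c),
\begin{equation}
\Ex\,\beta\le CL^2\bar\ell^{\,2}\sum_{(x,y)\in\mathcal B}\frac1{|v_x-v_y|}=o(1). \label{Beta}
\end{equation}
Moreover $\Ex|\mathcal C|\le2L+o(1)$, so the size of $\mathcal C$ is bounded in probability.

Condition on $E$ and $g$, and suppose that $\beta=0$ and $|\mathcal C|\le M$, with $M$ fixed. The Gaussian vector $(v_x\cdot g')_{x\in\mathcal C}$ has variances in $[c_0^2,C_0^2]$, and covariances of modulus at most $\eta$. It is then within $o(1)$, in total variation, of a vector with independent entries. As $M$ is arbitrary, the probability that no $u_x'$ with $x\in\mathcal C$ lies in $A$ equals
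\begin{equation}
\Ex\prod_{x\in\mathcal X}\big(1-\varphi_x(u_x)\big)+o(1),\qquad\varphi_x(u)=\mathbf 1_{|u|\le L}\ \Pb\big(u+K|v_x|Z\in A\big). \label{Void}
\end{equation}

\emph{Step 4: concentration of the density.} Let $S=\sum_{x\in\mathcal X}\varphi_x(u_x)$. We have $0\le\varphi_x\le\min(1,C/K)$. The product in (\ref{Void}) therefore differs from $e^{-S}$ by at most $\sum_x\varphi_x(u_x)^2\le CS/K$. Also $|A|-\alpha_L\le\int\varphi_x\le|A|$, so that
\[
\big|\,\Ex[S\,|\,E]-\theta|A|\,\big|\le\alpha_L+o(1),\qquad \Ex[S\,|\,E]\le|A|+o(1).
\]
Let $x\neq y$ be elements of $\mathcal X$ with $(x,y)\notin\mathcal B$. The levels $E_x,E_y$ have correlation $O(\eta)$, and their means are within $R$ of $E$. Their joint density on $[E-L\ell,E+L\ell]^2$ is thus $1+o(1)$ times the product of their densities. Separate in $S^2$ the diagonal terms, these pairs, and the pairs in $\mathcal B$. This gives
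\[
\mathrm{Var}(S\,|\,E)\le C/K+o(1)+\Ex[\beta\,|\,E] .
\]
Together with (\ref{Theta}) and (\ref{Beta}), we obtain
\[
\Ex\big|S-|A|\big|\le CK^{-1/2}+\alpha_L+\alpha_R+o(1).
\]
Collecting the errors, including that of the restriction to $\mathcal E$, we find
\[
\limsup_{N\to\infty}\big|\Pb(\Xi(A)=0)-e^{-|A|}\big|\le CK^{-1/2}+\alpha_L+\alpha_R .
\]
Letting $L$, then $K$, then $R$ tend to infinity proves (P1).

\emph{Step 5: one sample.} We no longer restrict to $E\in\mathcal E$. Let $\Psi$ be continuous with compact support on $[0,\infty)^k$, and let $\bar\Psi$ be its mean for independent exponential variables. Put $\Psi_j=\Psi(s_j,\dots,s_{j+k-1})$ for $j\le D-k$, and $\Psi_j=0$ otherwise. Define
\[
Y=\frac1L\sum_{j:\ F(E_{(j)})\in[t,t+L]}\Psi_j .
\]
This is a function of the restriction of $\Xi$ to a bounded interval, and it is continuous at almost every Poisson configuration. It is bounded by $\|\Psi\|_\infty\,\Xi([0,L])/L$. The variables $\Xi([0,L])$ are uniformly integrable, since they converge in distribution and their means converge to the mean of the limit. By (P1), $\Ex|Y-\bar\Psi|$ tends to its value for the Poisson process. That value tends to zero as $L\to\infty$, by the ergodic theorem.

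The average of $Y$ over $t$ differs from $D^{-1}\sum_j\Psi_j$ only through the levels with $F(E_{(j)})<L$. Their expected number is $L$. Hence
\[
\Ex\Big|\frac1D\sum_j\Psi_j-\bar\Psi\Big|\le\Ex|Y-\bar\Psi|+\frac{L\|\Psi\|_\infty}{D}.
\]
We let $N\to\infty$ and then $L\to\infty$. The limit law has total mass one, so convergence on such test functions gives (P2).

Finally, the expected fraction of levels outside $\mathcal E$ is at most $\alpha_R$. By (P2), the fraction of indices with $s_j+s_{j+1}>L$ is small in probability when $L$ is large. For the remaining indices, (\ref{Flat}) at the point $E_{(j)}$ gives $\Delta_{j+1}/\Delta_j=(1+o(1))\,s_{j+1}/s_j$. The ratio of the smaller to the larger of two independent exponential variables has the continuous distribution function $2r/(1+r)$. Thus (P2) with $k=2$ implies (P3).
\end{proof}

\end{document}
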